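\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\chr}{char}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\numberwithin{equation}{section}

\title[A short proof of Jordan rigidity]{A short proof of Jordan rigidity for full matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathbb F$ be a field in which $2\ne0$, and let $n\ge2$. Gogi\'c,
Kazalicki and Toma\v{s}evi\'c proved that every product-preserving map from
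the Jordan algebra $M_n(\mathbb F)^+$ to a $2$-torsion-free Jordan ring is the
sum of a constant idempotent and a Jordan ring homomorphism, the latter being
zero or injective. Their proof depends on a separate theorem, according to
which every linear operator on $M_n(\mathbb F)$ is a composition of Jordan
multiplications. We give a short proof that uses only the linearized Jordan
identity and a few products of matrix units. It needs neither that theorem, nor
the Peirce decomposition of the codomain, nor localization. The same argument
proves additivity for matrices over any unital ring in which $2$ is invertible.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Jordan ring} is an abelian group $\JJ$ with a commutative biadditive
product $\circ$ such that
\begin{equation}\label{eq:Jordan}
(x\circ x)\circ(x\circ y)=x\circ((x\circ x)\circ y),\qquad x,y\in\JJ.
\end{equation}
It is \emph{$2$-torsion-free} if multiplication by $2$ is injective on $\JJ$.
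An associative ring $\cR$ in which $2$ is invertible becomes a Jordan ring,
written $\cR^+$, under $x\circ y:=(xy+yx)/2$. A map $\phi$ between Jordan rings
is \emph{Jordan multiplicative} if $\phi(x\circ y)=\phi(x)\circ\phi(y)$ for all
$x,y$, and is a \emph{Jordan ring homomorphism} if it is also additive. For an
idempotent $e\in\JJ$ we write
\[
\JJ_0(e):=\{x\in\JJ:e\circ x=0\}.
\]

It has long been known that a map which preserves products may be forced to
preserve sums. Martindale \cite{Martindale} proved this for multiplicative
bijections defined on a prime ring with a nontrivial idempotent. Results for
bijections preserving the Jordan product can be found in
\cite{HakedaSaito,Ji,Lu,Molnar}. Gogi\'c and Toma\v{s}evi\'c \cite{GT}
dispensed with bijectivity for self-maps of a full matrix algebra, and Gogi\'c,
Kazalicki and Toma\v{s}evi\'c then obtained the following theorem, which they
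call \emph{Jordan rigidity} \cite[Theorem~1.1]{GKTrigidity}. The purpose of
this note is to give a simpler proof of it.

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that $\FF$ is a field, $\chr(\FF)\ne2$, $n\ge2$, and $\JJ$ is a
$2$-torsion-free Jordan ring. For a map $\phi:M_n(\FF)^+\to\JJ$, the following
are equivalent:
\begin{enumerate}
\item[(a)] $\phi$ is Jordan multiplicative;
\item[(b)] $e:=\phi(0)$ is an idempotent, and $\psi:=\phi-e$ is a Jordan ring
homomorphism from $M_n(\FF)^+$ to $\JJ_0(e)$.
\end{enumerate}
When these conditions hold, $\psi$ is zero or injective, so that $\phi$ is
identically equal to $e$ or is injective.
\end{theorem}

The proof in \cite{GKTrigidity} localizes $\JJ$ at $2$ and derives the relation
$\psi(E_{11}+E_{22})=\psi(E_{11})+\psi(E_{22})$ from the Peirce decomposition
with respect to three orthogonal idempotents. It then carries $(E_{11},E_{22})$
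to an arbitrary pair of matrices by repeated Jordan multiplication. Most of the
work lies in this last step, which invokes \cite[Theorem~1.1]{GKTsemigroup}:
every linear operator on $M_n(\FF)$ is a composition of maps
$X\mapsto A\circ X$. That theorem is proved by constructing all elementary
transvections from explicit, computer-verified operator identities, followed by
a determinant argument that uses Jacobi sums when $\FF$ is finite.

The proof in Section~\ref{sec:proof} never has to reach an arbitrary pair.
Because matrices are sums of scalar multiples of rank-one idempotents, it is
enough to show that
\[
\psi(X+\lambda E_{11})-\psi(X)-\psi(\lambda E_{11})=0.
\]
The left-hand side is annihilated by $\psi(\pm(I_n-E_{11}))$. Once we know that
$\psi(I_n)=\psi(E_{11})+\psi(I_n-E_{11})$, this allows us to replace $X$ by
$E_{11}XE_{11}$, and what remains is additivity on the line $\FF E_{11}$. The
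formula for $\psi(I_n)$ comes from one substitution in the linearized Jordan
identity and an induction on $n$.

Several ingredients are borrowed. The subtraction of $\phi(0)$, the
$2\times2$ relation above, and the propagation of additive relations by Jordan
multiplication all appear in \cite[Section~3]{GKTrigidity}. The idea of testing
a failure of additivity against the corners determined by an idempotent goes
back to Martindale \cite{Martindale}. He uses bijectivity to perform the test
in the domain, whereas here it takes place in the codomain. The facts in
Section~\ref{sec:prelim} are all known. We prove each of them, so that the
proof of Theorem~\ref{thm:main} relies on no cited result.

Since the proof of additivity never divides by a scalar other than $2$, it also
gives the following extension, discussed in Section~\ref{sec:rings}.

\begin{theorem}\label{thm:rings}
The equivalence of \textup{(a)} and \textup{(b)} in Theorem~\ref{thm:main}
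remains true when $\FF$ is replaced by any unital associative ring $\cR$ in
which $2$ is invertible. If $\cR$ is simple, then $\psi$ is zero or injective.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

From now on $\FF$ and $\JJ$ are as in Theorem~\ref{thm:main}. We write $E_{ij}$
for the matrix units, $I_n$ for the identity matrix, and $x_{ij}$ for the
entries of a matrix $X$.

We first recall the \emph{linearized Jordan identity} (see, e.g.,
\cite{McCrimmon}): for $a,b,c,d\in\JJ$,
\begin{equation}\label{eq:linearized}
\begin{split}
&(a\circ b)\circ(c\circ d)+(b\circ c)\circ(a\circ d)+(c\circ a)\circ(b\circ d)\\
&\qquad=c\circ((a\circ b)\circ d)+a\circ((b\circ c)\circ d)
+b\circ((c\circ a)\circ d).
\end{split}
\end{equation}
To see it, put
$T(x,y,z):=(x\circ y)\circ(z\circ d)-z\circ((x\circ y)\circ d)$. This map is
additive in each variable, and $T(x,x,x)=0$ by \eqref{eq:Jordan}. By
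polarization, the sum of $T$ over the six permutations of $(a,b,c)$ is zero. As
$T$ is symmetric in its first two variables, that sum is twice the difference
of the two sides of \eqref{eq:linearized}, and we may cancel $2$.

If $e$ is an idempotent and $c,d\in\JJ_0(e)$, then \eqref{eq:linearized} with
$a=b=e$ reads $e\circ(c\circ d)=0$. So $\JJ_0(e)$ is a Jordan subring of $\JJ$.

\begin{lemma}\label{lem:shift}
Let $\phi:M_n(\FF)^+\to\JJ$ be Jordan multiplicative. Then $e:=\phi(0)$ is an
idempotent, and $\psi:=\phi-e$ is a Jordan multiplicative map with values in
$\JJ_0(e)$ and $\psi(0)=0$.
\end{lemma}

\begin{proof}
For every $X$ we have $e\circ\phi(X)=\phi(0\circ X)=e$. Hence $e\circ e=e$,
$e\circ\psi(X)=0$, and
\[
\psi(X)\circ\psi(Y)=\phi(X\circ Y)-e-e+e=\psi(X\circ Y).\qedhere
\]
\end{proof}

The next lemma says that $M_n(\FF)^+$ is simple. It is a case of a theorem of
Herstein \cite{Herstein}; compare also \cite[Proposition~2.2]{GT}.

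\begin{lemma}\label{lem:simple}
If $\cI$ is a nonzero additive subgroup of $M_n(\FF)$ with
$M_n(\FF)\circ\cI\subseteq\cI$, then $\cI=M_n(\FF)$.
\end{lemma}

\begin{proof}
Multiplying by scalar matrices shows that $\cI$ is a subspace. Take $X\in\cI$
with an entry $x_{ij}\ne0$. For all matrices $A$ and $B$,
\[
AXB+BXA=2\bigl(A\circ(B\circ X)+B\circ(A\circ X)-(A\circ B)\circ X\bigr)\in\cI.
\]
The choice $A=B=E_{ji}$ gives $2x_{ij}E_{ji}\in\cI$, and the choice $A=E_{ki}$,
$B=E_{jk}$ gives $x_{ij}E_{kk}+x_{kk}E_{ji}\in\cI$. Thus $\cI$ contains every
$E_{kk}$, hence $I_n$, hence every $A=A\circ I_n$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin with a single additive relation. It is stated without assuming
$\phi(0)=0$, because the induction passes through a map that need not vanish at
zero.

\begin{lemma}\label{lem:unit}
If $n\ge2$ and $\phi:M_n(\FF)^+\to\JJ$ is Jordan multiplicative, then
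\[
\phi(I_n)-\phi(I_n-E_{11})=\phi(E_{11})-\phi(0).
\]
\end{lemma}

\begin{proof}
Let $n=2$. By Lemma~\ref{lem:shift} we may assume $\phi(0)=0$. Put
\[
a:=\phi(E_{11}),\qquad b:=\phi(E_{22}),\qquad
c:=\phi(4E_{12}),\qquad d:=\phi(2E_{21}).
\]
Then $a\circ b=0$, $b\circ c=c\circ a=\phi(2E_{12})$ and
$a\circ d=b\circ d=\phi(E_{21})$. Since $(2E_{12})\circ E_{21}=I_2$, identity
\eqref{eq:linearized} becomes
\[
2\phi(I_2)=\phi(2E_{11})+\phi(2E_{22}).
\]
Multiplying this by $\phi(E_{ii})$ gives $2\phi(E_{ii})=\phi(2E_{ii})$ for
$i=1,2$. Substituting back and cancelling $2$, we get
$\phi(I_2)=\phi(E_{11})+\phi(E_{22})$, as required.

Now let $n\ge3$, and put $H:=0_2\oplus I_{n-2}$. The map
$X\mapsto\phi(X\oplus I_{n-2})$ is Jordan multiplicative on $M_2(\FF)^+$, so
the case $n=2$ yields
\[
\phi(I_n)-\phi(I_n-E_{11})=\phi(E_{11}+H)-\phi(H).
\]
The matrices whose second row and column are zero form a copy of
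$M_{n-1}(\FF)$ with identity $E_{11}+H$. By induction, applied to the
restriction of $\phi$ to this copy, the right-hand side equals
$\phi(E_{11})-\phi(0)$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $n\ge2$, and let $\psi:M_n(\FF)^+\to\JJ$ be Jordan multiplicative with
$\psi(0)=0$. Then
\[
\psi(X+\lambda E_{11})=\psi(X)+\psi(\lambda E_{11}),
\qquad X\in M_n(\FF),\ \lambda\in\FF.
\]
\end{lemma}

\begin{proof}
Put $P:=E_{11}$, $Q:=I_n-P$, and
$\Delta(X,Y):=\psi(X+Y)-\psi(X)-\psi(Y)$. Then $\Delta(X,0)=0$ and
\begin{equation}\label{eq:defect}
\psi(A)\circ\Delta(X,Y)=\Delta(A\circ X,A\circ Y),\qquad A,X,Y\in M_n(\FF).
\end{equation}
In particular, if $\Delta$ vanishes on $(X,Y)$, then it vanishes on
$(A\circ X,A\circ Y)$. By Lemma~\ref{lem:unit}, it vanishes on $(P,Q)$. Let
$\mu,\lambda\in\FF$, and take for $A$, in turn, the matrices $\mu P+\lambda Q$,
$2E_{12}$, $2E_{21}$ and $P$. We find that $\Delta$ vanishes on each of the
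pairs
\begin{equation}\label{eq:pairs}
(\mu P,\lambda Q),\qquad
(\mu E_{12},\lambda E_{12}),\qquad
\bigl(\mu(P+E_{22}),\lambda(P+E_{22})\bigr),\qquad
(\mu P,\lambda P).
\end{equation}

Now fix $X$ and $\lambda$, and let $t:=\Delta(X,\lambda P)$. Since
$Q\circ(\lambda P)=0$, equation \eqref{eq:defect} gives
$\psi(\pm Q)\circ t=0$. The first pair in \eqref{eq:pairs} shows that
$\psi(P\pm Q)=\psi(P)+\psi(\pm Q)$. Therefore
\[
\psi(P-Q)\circ t=\psi(P)\circ t=\psi(P+Q)\circ t=t,
\]
where the last equality is \eqref{eq:defect} for $A=I_n$. On the other hand,
\[
P\circ((P-Q)\circ X)=P\circ(PXP-QXQ)=x_{11}P.
\]
Using \eqref{eq:defect} twice, and then the last pair in \eqref{eq:pairs}, we
conclude that
\[
t=\psi(P)\circ(\psi(P-Q)\circ t)=\Delta(x_{11}P,\lambda P)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:additive}
For $n\ge2$, every Jordan multiplicative map $\psi:M_n(\FF)^+\to\JJ$ with
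$\psi(0)=0$ is additive.
\end{proposition}

\begin{proof}
Let $P$ be one of the rank-one idempotents $E_{ii}$ or $E_{ii}+E_{ij}$,
$i\ne j$. Then $P=SE_{11}S^{-1}$ for an invertible matrix $S$.
Lemma~\ref{lem:line}, applied to the map $X\mapsto\psi(SXS^{-1})$, shows that
$\psi(X+\lambda P)=\psi(X)+\psi(\lambda P)$ for all $X$ and $\lambda$. Every
matrix $Y$ is a finite sum $\sum_k\lambda_kP_k$ of scalar multiples of these
idempotents. Adding the terms one at a time gives
\[
\psi(X+Y)=\psi(X)+\sum_k\psi(\lambda_kP_k),\qquad X\in M_n(\FF).
\]
Taking $X=0$ shows that the last sum is $\psi(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:shift} and Proposition~\ref{prop:additive} show that (a) implies
(b). If (b) holds, then
\[
\phi(X)\circ\phi(Y)=(e+\psi(X))\circ(e+\psi(Y))=e+\psi(X\circ Y)=\phi(X\circ Y),
\]
which is (a). Finally, $\ker\psi$ is an additive subgroup with
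$M_n(\FF)\circ\ker\psi\subseteq\ker\psi$. By Lemma~\ref{lem:simple}, it is
either $0$ or $M_n(\FF)$.
\end{proof}

\section{Matrices over rings}\label{sec:rings}

We now check that the proof of additivity uses nothing about $\FF$ beyond the
invertibility of $2$.

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
The proof of Lemma~\ref{lem:shift} and that of (b)$\Rightarrow$(a) are formal.
In every matrix product evaluated in Lemmas~\ref{lem:unit} and~\ref{lem:line},
at most one factor has entries outside the central subring $\ZZ\cdot1$, and no
entry is inverted. These lemmas therefore hold over $\cR$ with the same proofs.
In Proposition~\ref{prop:additive}, we have
\[
E_{ii}+E_{ij}=(I_n-E_{ij})E_{ii}(I_n-E_{ij})^{-1},\qquad i\ne j,
\]
and $E_{ii}$ is conjugate to $E_{11}$ by a permutation matrix. So $S$ can be
chosen with entries in $\ZZ\cdot1$, and then
$S(\lambda E_{11})S^{-1}=\lambda P$ for every $\lambda\in\cR$. The rest of that
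proof is unchanged, and the equivalence follows.

For the last assertion we use Herstein's theorem \cite[Theorem~1]{Herstein}: in
a simple associative ring $\mathcal A$ of characteristic different from $2$,
the only additive subgroups $\cI$ with $ax+xa\in\cI$ for all $a\in\mathcal A$
and $x\in\cI$ are $0$ and $\mathcal A$. If $\cR$ is simple, then so is
$\mathcal A=M_n(\cR)$, and the theorem applies to $\cI=\ker\psi$.
\end{proof}

\begin{remark}
Simplicity is necessary for the last assertion of Theorem~\ref{thm:rings}. If
$\cI$ is a nonzero proper ideal of $\cR$, then the quotient map
$M_n(\cR)^+\to M_n(\cR/\cI)^+$ is a Jordan ring homomorphism that is neither
zero nor injective.
\end{remark}

\end{document}
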